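\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sweep}{\texttt{sweep}}
\newcommand{\Search}{\texttt{search}}
\newcommand{\Duel}{\texttt{duel}}

\title{Tight bounds for randomized online navigation\\ in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online navigation, a searcher must reach a point or a hyperplane at distance $n$ among
axis-parallel boxes that it detects only by touching them. This classical problem extends
linear search, since the searcher must look for the edge of each obstacle it meets. Its
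deterministic competitive ratio has long been known to be $\Theta(\sqrt n)$ in the plane and
$\Theta(n^{2/3})$ in space. Randomization is known to help in the plane, but to our knowledge no
tight randomized bound has been published in any dimension.

We determine the randomized competitive ratio in every dimension $d\ge3$. For both kinds of
target it is $\Theta(n^{1-1/(d-1)})$, with no logarithmic factors; in space it is
$\Theta(\sqrt n)$. The deterministic ratio is $\Theta(n^{1-1/d})$, so randomization saves exactly
one dimension. Moreover, a single strategy attains the best of both worlds: it has the optimal
randomized ratio in expectation, and the optimal deterministic ratio on every execution.
\end{abstract}

\section{Introduction}

Online search asks how much a mobile searcher loses by not knowing its environment. In the basic
example, \emph{linear search}, a target hides on one of the two branches of a line. The optimal
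deterministic competitive ratio is $9$, and the optimal randomized one is about
$4.59$~\cite{BN,BCR,KRT}. Angelopoulos, D\"urr and Jin~\cite{ADJ} observed that strategies of equal
competitive ratio can behave very differently, and asked for strategies that are optimal under two
measures at once.

On the line, such distinctions concern constant factors. They concern orders of magnitude when many
searches must be carried out in succession, and the outcome of each determines where the next one
starts. This is the situation in the \emph{navigation} problem of Papadimitriou and
Yannakakis~\cite{PY} and of Blum, Raghavan and Schieber~\cite{BRS}. A searcher that runs into an
obstacle can find a nearby edge by doubling, but always taking the nearest edge may keep it far from
every short route.

\begin{definition}
A \emph{scene} in $\R^d$ is a locally finite family of closed axis-parallel boxes with disjoint
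interiors, all of whose sides have length at least $1$. A point is \emph{free} if it lies in the
interior of no box. The searcher moves along free paths; in particular it may slide along a facet,
even where two boxes touch. It knows its position and the target, and learns about a box only by
touching it. In the \emph{wall problem} the target is a hyperplane orthogonal to a coordinate axis,
and in the \emph{point problem} it is a free point. In both, the target is at Euclidean distance
$n\ge1$ from the start.
\end{definition}

Let $c(S,\mathcal B)$ be the distance that strategy $S$ walks in the scene $\mathcal B$ until it
reaches the target, and let $L(\mathcal B)$ be the length of a shortest free path to the target. The
competitive ratio of $S$, a function of $n$, is
\[
\mathrm{cr}(S)=\sup_{\mathcal B}\frac{\E[c(S,\mathcal B)]}{L(\mathcal B)}.
\]
As usual, the scene is fixed before the searcher makes its random choices. The dimension $d$ is
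fixed throughout, and hidden constants depend only on $d$.

The deterministic ratio is $\Theta(\sqrt n)$ for $d=2$ and $\Theta(n^{2/3})$ for
$d=3$~\cite{PY,BRS}. The lower bounds place every obstacle right in front of the searcher, which is
impossible if the searcher randomizes. Berman, Blum, Fiat, Karloff, Ros\'en and Saks~\cite{BBFKRS}
showed that randomization does help in the plane, where they obtained the ratio $O(n^{4/9}\log n)$.
For $d\ge3$ we know of no earlier randomized upper bound below the deterministic one, and of no
polynomial randomized lower bound. We settle the question in all these dimensions.

\begin{theorem}\label{thm:main}
For every $d\ge3$, the optimal randomized competitive ratio of both the wall problem and the point
problem is $\Theta(n^{1-1/(d-1)})$.
\end{theorem}

The upper bound only requires the searcher to notice when a facet blocks it, and where that facet
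ends. The lower bound holds even if every touched box is revealed completely.

\paragraph*{Contribution}
In Section~\ref{sec:det} we describe a deterministic sweep and show that the deterministic ratio of
the wall problem is $\Theta(n^{1-1/d})$. This is a direct extension of~\cite{PY,BRS} to all
dimensions, and it supplies the base of our recursion. The main technical results are in
Section~\ref{sec:rand}, where we prove the matching randomized bounds for the wall problem. In
Section~\ref{sec:point} we pass to point targets, and combine the two optimal strategies into one.

The main difficulty is that the searcher does not know \emph{where} along the way the optimal path
moves sideways. It may do all its moving in a few short bursts, and a searcher that examines the
right region during a burst will wrongly discard it. We therefore force the examinations of
different regions to begin far apart. To cover the distance between them we use a second search, at
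a much coarser resolution, steered by a bandit rule that compares two attempts made from the same
point. When $d\ge3$ the coarse search has negligible cost. As a result the losses over all levels
of the recursion form a convergent product.

Our result does not cover the plane. There the formula of Theorem~\ref{thm:main} would give a
constant ratio, which is ruled out by a lower bound of Karloff, Rabani and Ravid~\cite{KRR}. Our
constants are very large, and we have not tried to reduce them.

\paragraph*{Related work}
Berman~\cite{Ber} surveys online search and navigation. The wall problem, sweeps and greedy
monotone paths are from~\cite{BRS}, as is the \emph{room problem}, whose deterministic ratio was
determined by Bar-Eli, Berman, Fiat and Yan~\cite{BBFY}. Other variants include repeated trips
through one scene~\cite{BC} and convex obstacles in the plane~\cite{BK}. Two other classical
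questions of the area were answered recently: online graph exploration admits a constant
competitive ratio~\cite{BCZ}, and the logarithmic spiral is optimal for finding a line in the empty
plane~\cite{Tem}.

Our bandit rule is the one of Audibert and Bubeck~\cite{AB}, known as Tsallis-INF~\cite{ZS}.
Letting such a rule play against a copy of itself is an established approach to dueling
bandits~\cite{AKJ,SZBY,ZS}. We include a short analysis in the form that we need. Our randomized
lower bound hides a single good point, in the spirit of the lower bounds for continuum-armed
bandits~\cite{Kle}.

\paragraph*{Preliminaries}
Let $k=d-1\ge2$. We write points as $(x,z)$, with \emph{abscissa} $x\in\R$ and \emph{lateral
position} $z\in\R^k$, and we let $\|\cdot\|$ be the maximum norm. Until Section~\ref{sec:point} the
searcher starts at $(0,0)$ and the target is the wall $x=n$. \emph{Forward} is the direction of
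increasing $x$, and the \emph{front facet} of a box is its facet of smallest abscissa. The
\emph{advance} of a walk is the largest abscissa it reaches, minus its initial abscissa. In the
analysis we let procedures continue beyond the wall, although the searcher actually stops there.

To \emph{glide} to a lateral position $z$, the searcher corrects its lateral coordinates one after
another. Whenever a facet blocks it, it moves forward along that facet until the facet ends. The
length of a glide is at most the $\ell_1$-distance between the two lateral positions, plus its
advance.

Fix a shortest free path $P$ to the wall, of length $L\ge n$, parametrized by arc length. For
$0\le x<n$ let
\[
\varphi(x)=\inf\{\theta : P(\theta)\text{ has abscissa greater than }x\},
\]
and write $P(\varphi(x))=(x,y(x))$. For $x\ge n$ let $\varphi(x)=\infty$. The searcher does not know
the nondecreasing function $\varphi$; we use it to measure progress. Clearly
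\begin{equation}\label{eq:lip}
\|y(x')-y(x)\|\le\varphi(x')-\varphi(x)\qquad\text{for }0\le x\le x'<n .
\end{equation}
Moreover, $(x,y(x))$ is never in the relative interior of a front facet, because $P$ has points of
larger abscissa arbitrarily close to it.

\section{Deterministic strategies of optimal competitive ratio}\label{sec:det}

Let $Q\subset\R^k$ be an axis-parallel cube of side $h$, let $1\le\sigma\le h$, and put
$\rho=h/\sigma$. We call $\sigma$ the \emph{resolution}. A \emph{step} at lateral position $z$ is
the following move. The searcher goes forward until it has advanced by $1$ or is blocked by a front
facet. If it is blocked, it walks from $z$ up to distance $2\sigma$ in each of the $2k$ lateral axis
directions, looking for the boundary of the facet. If it finds the boundary, it goes forward by $1$
along the side of the box and glides back to $z$. If not, it returns to $z$ and the step
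\emph{fails}. A step that does not fail advances by at least $1$.

The procedure $\Sweep(Q,\sigma)$ is called with the searcher at the lateral position of the center
of $Q$. It divides $Q$ into $\lceil\rho\rceil^k$ equal cubes, called \emph{cells}, and orders them
so that consecutive cells share a facet. For each cell in turn, the searcher glides to its center
and makes steps until one fails. The procedure returns after the last cell.

\begin{lemma}\label{lem:sweep}
There is a constant $C_0\ge1$ such that a call of $\Sweep(Q,\sigma)$ has the following properties.
\begin{enumerate}
\item The abscissa never decreases, and the lateral position stays within distance $3h$ of the
center of $Q$.
\item At any moment, the distance walked is at most $C_0\sigma(\rho^k+t)$, where $t$ is the advance
so far.
\item If the call starts at abscissa $x_0<n$ with $y(x_0)\in Q$, and returns at abscissa $x'$, then
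$\varphi(x')-\varphi(x_0)\ge\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, at most $(2\rho)^k+t+1$ steps have been started. Each
step, and each glide between consecutive cells, has lateral length $O(\sigma)$. The first glide has
lateral length $O(h)=O(\sigma\rho^k)$, and the forward moves have total length $t\le\sigma t$.

For the third claim, let $z$ be the center of a cell containing $y(x_0)$, so that
$\|y(x_0)-z\|\le\sigma/2$. A step at $z$ fails at some abscissa $x_1\in[x_0,x']$, and we may assume
$x_1<n$. The blocking facet is a product of intervals, so its relative interior contains all lateral
positions within distance $2\sigma$ of $z$. Hence $\|y(x_1)-z\|>2\sigma$, and~\eqref{eq:lip} gives
the claim.
\end{proof}

\begin{theorem}\label{thm:det}
The optimal deterministic competitive ratio of the wall problem is $\Theta(n^{1-1/d})$. The lower
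bound also holds for the point problem.
\end{theorem}
\begin{proof}
The searcher makes attempts with the guesses $\lambda=n,2n,4n,\ldots$, and retraces its walk to the
start after each unsuccessful one. In an attempt, $Q$ is the cube of side $h=2\lambda$ centered at
$0$, and $\rho=n^{1/d}$. The searcher calls $\Sweep(Q,h/\rho)$ a total of $\lceil\rho\rceil$ times,
gliding to the center before each call. By Lemma~\ref{lem:sweep}, this costs
$O(\sigma(\rho^{k+1}+n))=O(\lambda n^{1-1/d})$ until the wall is reached or the attempt ends. If
$\lambda\ge L$, then $y(x)\in Q$ for all $x<n$, so each call increases $\varphi$ by at least
$\sigma$. As $\lceil\rho\rceil\sigma>L$, the attempt succeeds. The upper bound follows.

For the lower bound we may assume that $n$ is an integer. Let $\tau=n^{1-1/d}$. For
$i=1,\ldots,n$, when the searcher first reaches abscissa $i-1$, at lateral position $z_i$, place the
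box $[i-1,i]\times(z_i+[-\tau,\tau]^k)$. The searcher walks at least $n\tau$. Now take $z$ uniformly
in $[0,n]^k$. The line $\R\times\{z\}$ meets at most $n(2\tau/n)^k$ boxes in expectation, and each
is bypassed at an extra cost of at most $2\tau$. Since $\tau^{k+1}=n^k$, there is a free path of
length $O(n)$ to the wall, and also to the point $(n,0)$.
\end{proof}

\section{The competitive ratio of randomized strategies}\label{sec:rand}

The strategy above needs about $\rho$ sweeps, because one sweep only guarantees progress $\sigma$.
We will construct a randomized procedure that costs as much as a single sweep, up to a constant
factor, and guarantees progress $\Omega(h)$.

We begin with the bandit rule. There are $K$ \emph{arms}. Before each round, and depending
arbitrarily on the past, each arm is assigned a distribution of real \emph{outcomes}, and an upward
closed set of outcomes is declared \emph{good}. The rule is told neither the distributions nor the
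good set.

The rule \Duel{} keeps numbers $a_1,\ldots,a_K>0$ with $\sum_i a_i^{-2}=1$, all initially equal to
$\sqrt K$. In a round it draws arms $I$ and $J$ independently, choosing $i$ with probability
$a_i^{-2}$, and obtains independent outcomes $Z$ from $I$ and $Z'$ from $J$. Let $\xi$ be $1$, $1/2$
or $0$ according as $Z<Z'$, $Z=Z'$ or $Z>Z'$. The rule adds $\eta\xi a_I^2$ to $a_I$, where
$\eta=1/(8\sqrt K)$. It then decreases all the $a_i$ at the same rate until $\sum_i a_i^{-2}=1$
again.

\begin{lemma}\label{lem:duel}
Consider the first $T$ rounds, where it is determined before each round whether it is one of them.
Suppose that in each of these rounds a fixed arm $i^*$ has a good outcome with conditional
probability at least $3/4$. Suppose also that at most $M$ of these rounds produce a good outcome.
Then $\E[T]\le128K+8M$.
\end{lemma}
\begin{proof}
Let $\Phi=a_{i^*}+\sum_i1/a_i$. This is positive, and initially equals $2\sqrt K$. While the $a_i$
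are decreased at unit rate, $\Phi$ changes at rate $-1+\sum_ia_i^{-2}\le0$. It therefore suffices to
bound the effect of the addition to $a_I$.

Condition on the past, and let $q$ be the probability that $Z'$ is good. If $Z$ is good and $Z'$ is
not, then $\xi=0$. Hence the expected increase of $a_{i^*}$ is
$\eta\,\E[\xi\mid I=i^*]\le\eta(1/4+q)$. The term $1/a_I$ changes by
\[
-\frac{\eta\xi}{1+\eta\xi a_I}\le-\eta\xi+\eta^2a_I .
\]
By symmetry $\E[\xi]=1/2$, and by the Cauchy--Schwarz inequality
$\E[a_I]=\sum_i1/a_i\le\sqrt K$. So the expected change of $\Phi$ is at most
\[
\eta\left(\tfrac14+q-\tfrac12+\tfrac18\right)=\eta\left(q-\tfrac18\right).
\]
Sum this over the first $\min(T,N)$ rounds. The expected sum of the values $q$ is at most $M$, so
$0\le2\sqrt K+\eta(M-\E[\min(T,N)]/8)$. Letting $N\to\infty$ proves the lemma.
\end{proof}

We now define the procedure $\Search(Q,\sigma,w)$. Here $Q$, $h$, $\sigma$ and $\rho$ are as in
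Section~\ref{sec:det}, the searcher starts at the center of $Q$, and $w$ is an integer with
\[
w\ge w_0:=\max\{4^{18},50k\}.
\]
If $\rho\le w^{14}$, the procedure is $\Sweep(Q,\sigma)$. Otherwise let
\[
b=w^6,\qquad K=b^k,\qquad h'=\Bigl(1+\frac1w\Bigr)\frac hb,\qquad
\ell=\frac{\rho^k}K,\qquad \Delta=\frac{\ell}{w^{2k}} .
\]
Divide $Q$ into $K$ cubes of side $h/b$, and enlarge each about its center to side $h'$. We call the
enlarged cubes the \emph{children} of $Q$. The procedure uses three kinds of moves.
\begin{itemize}
\item In a \emph{run} on a child $Q'$, the searcher glides to the center of $Q'$ and calls
$\Search(Q',\sigma,4w)$.
\item In a \emph{trial} on $Q'$, it glides to the center of $Q'$ and calls
$\Search(Q',w^2\sigma,4w)$. The trial is aborted as soon as its advance, including that of the
glide, reaches $\Delta$. Its outcome is the abscissa at which it ends.
\item In a \emph{round}, \Duel{} chooses two children, which play the role of the arms. The searcher
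makes a trial on the first, retraces it, and makes a trial on the second. If the first outcome was
larger, it retraces the second trial and walks the first one again. Thus it finishes at the end of
the better trial.
\end{itemize}
Each call uses fresh randomness, ignores what earlier calls have discovered, and has its own
instance of \Duel, which it keeps for all its rounds. Algorithm~\ref{alg} combines these moves. We
call $e$ the \emph{entry} of $Q'$, and say that $Q'$ is \emph{dismissed} when its loop of runs ends.

\begin{algorithm}[ht]
\caption{$\Search(Q,\sigma,w)$ in the case $\rho>w^{14}$}\label{alg}
\begin{algorithmic}[1]
\FOR{each child $Q'$, in uniformly random order}
  \REPEAT
    \STATE if $Kw$ rounds have been played in this call, \textbf{return}\label{line:quit}
    \STATE play a round
  \UNTIL{this round has advanced by $\Delta$}
  \STATE $e\leftarrow$ the current abscissa;\quad $j\leftarrow0$
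  \REPEAT
    \STATE make a run on $Q'$;\quad $j\leftarrow j+1$
  \UNTIL{the current abscissa is less than $e+jw\ell$}
\ENDFOR
\STATE \textbf{return}
\end{algorithmic}
\end{algorithm}

The recursive calls are legal, since $w^2\sigma\le h'$. The ratio of side to resolution is at least
halved in each of them, so the recursion has finite depth, and we argue by induction on this depth.
Such an induction shows at once that the lateral position stays within distance $3h$ of the center
of $Q$, and that a call returns at the largest abscissa it has reached. It also shows that a call
that never returns advances without bound.

We first bound the cost. One run on each child accounts for the whole volume of $Q$, so everything
else has to be of lower order. Additional runs are cheap because each is earned by a long advance.
Trials are cheap because multiplying the resolution by $w^2$ multiplies the cost of a step by $w^2$,
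but divides the number of cells by $w^{2k}$.

\begin{lemma}\label{lem:cost}
At any moment of a call of $\Search(Q,\sigma,w)$, the distance walked is at most
$C(w)\,\sigma(\rho^k+t)$, where $t$ is the advance so far and $C(w)=C_0e^{44k/w}\le3C_0$.
\end{lemma}
\begin{proof}
If $\rho\le w^{14}$, this is Lemma~\ref{lem:sweep}. Otherwise write $C'=C(4w)$. We have
\[
\sigma\ell=\frac{h\rho^{k-1}}{w^{6k}}\ge hw^{8k-14}\ge hw^2 ,
\]
so a glide to the center of a child has lateral length at most $4kh\le4k\sigma\ell/w^2$. Its forward
part is absorbed in the terms proportional to the advance below, since $C'\sigma\ge1$. Note also
that $(h'/\sigma)^k\le(1+2k/w)\ell\le2\ell$.

By induction, a complete or partial run with advance $t'$ costs at most
\[
\frac{4k\sigma\ell}{w^2}+C'\sigma\Bigl(\bigl(1+\tfrac{2k}w\bigr)\ell+t'\Bigr)
\le C'\sigma\Bigl(\bigl(1+\tfrac{3k}w\bigr)\ell+t'\Bigr).
\]
The advances of the runs sum to at most $t$. Run number $j+1$ on a child starts only after an
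advance of $jw\ell$ from its entry, so at most $K+t/(w\ell)$ runs have been started. As
$K\ell=\rho^k$, their total cost is at most
\[
C'\sigma\Bigl(\bigl(1+\tfrac{3k}w\bigr)\bigl(\rho^k+\tfrac tw\bigr)+t\Bigr)
\le\bigl(1+\tfrac{3k}w\bigr)C'\sigma(\rho^k+t).
\]
A trial advances by at most $\Delta$. By induction it costs at most
\[
\frac{4k\sigma\ell}{w^2}+C'w^2\sigma\Bigl(\frac{2\ell}{w^{2k}}+\Delta\Bigr)
\le\frac{6k\,C'\sigma\ell}{w^2},
\]
where we used $k\ge2$. A round costs at most five times this amount, and there are at most $Kw$
rounds. Together they cost at most $(30k/w)\,C'\sigma\rho^k$. Finally,
$(1+33k/w)\,C(4w)\le C(w)$.
\end{proof}

Consider a call of $\Search(Q,\sigma,w)$ that starts at an abscissa $x_0<n$ with $y(x_0)\in Q$. We
call it \emph{premature} if it returns at an abscissa $x'$ with
\[
\varphi(x')-\varphi(x_0)<h/w^{14}.
\]
This threshold does not depend on the resolution, so runs and trials make the same guaranteed
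progress.

The next lemma is the core of the upper bound, and we first explain its proof. Until the required
progress is made, $P$ stays inside one child, and $O(b)$ successful calls on that child would
suffice. Lemma~\ref{lem:duel} then shows that the rounds do not run out. Because the rounds keep
the entries $\Delta$ apart, few of the $b^k$ entries can lie just before a burst of $P$. The random
order makes it unlikely that the right child receives one of these. From any other entry, its runs
keep earning further runs.

\begin{lemma}\label{lem:progress}
A call of $\Search(Q,\sigma,w)$ that starts at an abscissa $x_0<n$ with $y(x_0)\in Q$ is premature
with probability at most $4^{17}/w$.
\end{lemma}
\begin{proof}
If $\rho\le w^{14}$, then $\sigma\ge h/w^{14}$, and the call is never premature by
Lemma~\ref{lem:sweep}. Otherwise let
\[
V=\frac h{w^{14}},\qquad g=\frac{h'}{(4w)^{14}},\qquad \delta=\frac{4^{16}}w\le\frac1{16}.
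\]
Thus $g$ is the threshold of the recursive calls, and by induction $\delta$ bounds the probability
that such a call is premature. We have $1\le V/g\le4^{14}b$.

Let $\mathcal I$ be the interval of all $x\ge x_0$ with $\varphi(x)-\varphi(x_0)<V$. The call is
premature exactly when it returns at an abscissa in $\mathcal I$. Fix a cube of the subdivision that
contains $y(x_0)$, and let $Q^*$ be the corresponding child. The enlargement added a margin of
$h/(2w^7)\ge2V$ on every side, so by~\eqref{eq:lip},
\begin{equation}\label{eq:star}
y(x)\in Q^*\qquad\text{whenever }x\ge x_0\text{ and }\varphi(x)-\varphi(x_0)<2V.
\end{equation}

Call a point $e\in\mathcal I$ \emph{rough} if some $x\in\mathcal I$ with $x\ge e$ satisfies
\begin{equation}\label{eq:rough}
\varphi(x)-\varphi(e)\ge\frac g2\max\Bigl\{1,\frac{x-e}{w\ell}\Bigr\}.
\end{equation}
Roughness depends only on $P$ and on the parameters of the call. If the call is premature, then one
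of the following three events occurs, and we bound their probabilities in turn.

\medskip\noindent
\emph{Event 1: the call returns in line~\ref{line:quit}, at an abscissa in $\mathcal I$.}
Let $T$ be the number of rounds that start in $\mathcal I$; these are the first $T$ rounds. In a
round that starts at $x\in\mathcal I$, declare an outcome $x'$ good if $x'\ge x+\Delta$ or
$\varphi(x')-\varphi(x)\ge g$. This set is upward closed.

Consider a trial on $Q^*$ in such a round. If its glide reaches a good abscissa, the outcome is
good. Otherwise the glide ends at some $x_1$ with $\varphi(x_1)-\varphi(x_0)<V+g\le2V$, and
$y(x_1)\in Q^*$ by~\eqref{eq:star}. With probability at least $1-\delta\ge3/4$ the recursive call is
then aborted or is not premature, and in both cases the outcome is good.

A round with a good outcome advances by $\Delta$ or increases $\varphi$ by at least $g$. The former
happens at most $K$ times, once for each child. The latter happens in at most $V/g+1\le K$ of the
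first $T$ rounds. Lemma~\ref{lem:duel} with $M=2K$ gives $\E[T]\le144K$. Event~1 implies $T\ge Kw$,
so its probability is at most $144/w$.

\medskip\noindent
\emph{Event 2: the entry of $Q^*$ is rough.}
In any execution, consecutive entries are at least $\Delta$ apart. Take the smallest rough entry
$e$, let $x$ be as in~\eqref{eq:rough}, and put $\mu=\varphi(x)-\varphi(e)$. The number of entries
in $[e,x]$ is at most
\[
1+\frac{x-e}\Delta\le\frac{2\mu}g+\frac{2\mu}g\cdot\frac{w\ell}\Delta\le\frac{4\mu}g\,w^{2k+1}.
\]
Repeat this with the rough entries larger than $x$. We obtain disjoint subintervals of $\mathcal I$,
whose values $\mu$ sum to less than $V$. So every execution has at most
$4(V/g)w^{2k+1}\le4^{15}bw^{2k+1}$ rough entries.

Generate the random order by first ordering the other children, and then inserting $Q^*$ at a
uniformly random position $i\in\{1,\ldots,K\}$. Fix all random choices except $i$, and consider the
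execution in which $Q^*$ comes last. The execution in which $Q^*$ has position $i$ agrees with it
until the $i$-th entry is determined, because the rounds do not depend on which child comes next.
Hence the probability of Event~2 is at most
\[
\frac{4^{15}bw^{2k+1}}K=4^{15}w^{7-4k}\le\frac{4^{15}}w .
\]

\medskip\noindent
\emph{Event 3: the entry $e$ of $Q^*$ is not rough, and $Q^*$ is dismissed at some
$x\in\mathcal I$.}
Suppose that this happens after $j$ runs. Then $x-e<jw\ell$, and since~\eqref{eq:rough} fails,
$\varphi(x)-\varphi(e)<jg/2$. All $j$ recursive calls started in $\mathcal I$, and each one that was
not premature increased $\varphi$ by at least $g$. So more than half of them were premature. By
\eqref{eq:star} and induction, a call on $Q^*$ that starts in $\mathcal I$ is premature with
probability at most $\delta$, conditionally on the past. A union bound over $j$ and over the subsets
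of the first $j$ calls bounds the probability of Event~3 by
\[
\sum_{j\ge1}2^j\delta^{\lfloor j/2\rfloor+1}
=\delta\Bigl(2+3\sum_{i\ge1}(4\delta)^i\Bigr)\le3\delta .
\]

The three bounds sum to $(144+4^{15}+3\cdot4^{16})/w\le4^{17}/w$.
\end{proof}

We can now prove both bounds for the wall problem. Recall that $k=d-1$.

\begin{theorem}\label{thm:upper}
There is a randomized strategy for the wall problem with competitive ratio $O(n^{1-1/k})$. More
precisely, there is a random variable $\lambda\ge n$ with $\E[\lambda]=O(L)$ such that the strategy
walks $O(\lambda n^{1-1/k})$ and reaches the wall at a lateral position of norm $O(\lambda)$.
\end{theorem}
\begin{proof}
The searcher again makes attempts with the guesses $\lambda=n,2n,4n,\ldots$, retracing each
unsuccessful one. An attempt is a single call of $\Search(Q,\sigma,w_0)$, where $Q$ is centered at
$0$ and
\[
h=2w_0^{14}\lambda,\qquad \rho=n^{1/k},\qquad \sigma=h/\rho\ge1 .
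\]
By Lemma~\ref{lem:cost}, the attempt costs at most $3C_0\sigma(\rho^k+n)=O(\lambda n^{1-1/k})$ until
it ends or reaches the wall. Its lateral position always has norm at most $3h=O(\lambda)$.

Suppose that $\lambda\ge L$. Then $y(0)\in Q$. A return at an abscissa $x'<n$ would be premature,
because $\varphi(x')\le L<h/w_0^{14}$. By Lemma~\ref{lem:progress}, the attempt therefore succeeds
with probability at least $3/4$. The first guess with $\lambda\ge L$ is less than $2L$, so the final
guess has expectation at most $2L\sum_{j\ge0}2^j4^{-j}=4L$. The costs of the earlier attempts form a
geometric sum.
\end{proof}

\begin{theorem}\label{thm:lower}
Every randomized strategy for the wall problem or the point problem has competitive ratio
$\Omega(n^{1-1/k})$, even if each touched box is revealed completely.
\end{theorem}
\begin{proof}
We may assume that $n$ is a large integer. Let $\tau=\lfloor n^{1-1/k}/10\rfloor$, so that
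$\tau\ge16k$. For each $i=1,\ldots,n$, tile $\R^k$ by cubes of side $\tau$, shifted by an
independent uniform vector in $\{0,\ldots,\tau-1\}^k$. Fill the slab $[i-1,i]\times\R^k$ with the
corresponding boxes, and call this scene $\mathcal B_0$.

Choose $z^*$ uniformly and independently in $\{1,\ldots,n\}^k$. Cut in two every box whose interior
meets the line $\R\times\{z^*\}$, along the hyperplane on which the first lateral coordinate equals
$z^*_1$. All sides remain positive integers, so we obtain a scene $\mathcal B$. In $\mathcal B$ this
line is free, as are the hyperplanes $x=0$ and $x=n$. Thus $L(\mathcal B)=O(n)$, both for the wall
and for the target $(n,0)$. By averaging, it suffices to show that every deterministic strategy has
expected cost $\Omega(n\tau)$ on $\mathcal B$.

First run the strategy on $\mathcal B_0$. The point at which it first reaches abscissa $i-1$ is
independent of the shift of slab $i$. To cross the slab, it must move laterally from this point to
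the boundary of a cube of the tiling. Call the slab \emph{cheap} if this distance is less than
$r=\tau/(32k)$, which has probability at most $k(2r+1)/\tau\le1/8$. By Markov's inequality, with
probability at least $3/4$ at most $n/2$ slabs are cheap. In that case the searcher walks at least
$\Lambda=nr/2$ before it reaches abscissa $n$.

The walks in $\mathcal B_0$ and $\mathcal B$ coincide until the searcher touches a box that is cut.
At that moment its lateral position is within distance $\tau$ of $z^*$. The first $\Lambda$ units of
the walk in $\mathcal B_0$ split into at most $n$ pieces of length at most $\tau$. Each piece comes
laterally within distance $\tau$ of at most $(5\tau)^k$ integer points. Since this walk is
independent of $z^*$, the two walks differ during their first $\Lambda$ units with probability at
most $n(5\tau/n)^k\le2^{-k}\le1/4$. So with probability at least $1/2$ the cost on $\mathcal B$ is
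at least $\Lambda=\Omega(n\tau)$.
\end{proof}

\section{Strategies for a point target}\label{sec:point}

We reduce the point problem to one wall problem and one planar problem. In this section the target
is the origin. We will repeatedly use a simple fact: at a free point, of any two orthogonal axis
directions at least one is unblocked. Indeed, a facet that blocks one of them is parallel to the
other.

In a planar scene, a \emph{staircase} of width $X$ and height $Y$ for a point $H$ is a free path
from $H-(X,0)$ to $H-(0,Y)$ that consists of rightward and downward segments. The next lemma
follows the room algorithm of Blum, Raghavan and Schieber~\cite{BRS}. We give the proof because we
need a ratio that depends on the width alone.

\begin{lemma}\label{lem:room}
A searcher that stands on a known staircase of width $X$ and height $Y$ for a free point $H$ can
reach $H$ deterministically at cost $O((1+\sqrt X)(X+Y))$.
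\end{lemma}
\begin{proof}
Let $b=\lfloor\sqrt X\rfloor+1$. We prove the following for $j=0,1,2$ and for every point $H$, free
or not. Given a staircase for $H$ of width at most $U<b^j$ and height at most $W$, the searcher can
reach either $H$ or the boundary of the obstacle whose interior contains $H$. It does so within the
bounding rectangle of the staircase, at cost at most $T_j(U,W)$, where
\[
T_0(U,W)=2(U+W),\qquad T_j(U,W)=(2b+1)\bigl(T_{j-1}(U/b,W/b)+O(U+W)\bigr).
\]
This gives $T_2(X,Y)=O(b(X+Y))$, as required. Translate so that $H=0$. Inequalities between points
are coordinatewise.

For $j=0$, the searcher goes to the upper end of the staircase and then moves right. An obstacle
that blocks it has width at least $1>U$, and so contains $H$ in its interior.

For $j\ge1$, let $\Gamma$ be the current staircase, of width $U'$ and height $W'$. If either is zero,
then $H$ is on $\Gamma$. Otherwise let
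\[
H'=\bigl(\min\{-U'+U/b,\,0\},\ \min\{-W'+W/b,\,0\}\bigr).
\]
The searcher first looks for a free point $u$ with $H'\le u\le0$. If $\Gamma$ contains one, it walks
there. If not, a part of $\Gamma$ is a staircase for $H'$ of width at most $U/b$ and height at most
$W/b$, and the searcher recurses. It reaches either $u=H'$, or the boundary of an obstacle $B$ with
$H'$ in its interior.

In the latter case the lower left corner of $B$ lies in the bounding rectangle of $\Gamma$, since
$\Gamma$ is free and passes to the left of $H'$ and below it. So the part of the boundary of $B$ in
that rectangle is connected, and the searcher explores it at cost $O(U+W)$. Let $(\alpha,\beta)$ be
the upper right corner of $B$. If $\alpha,\beta>0$, then $H$ is in the interior of $B$ and we are
done. Otherwise the searcher finds the boundary point $u=(\min\{\alpha,0\},\min\{\beta,0\})$.

From $u$ it moves up or right until it is on a coordinate axis. Suppose that this is the horizontal
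axis; the other case is symmetric. Either it has reached $H$, or its distance from $H$ is at most
$U'-U/b$. It then moves right or down until it meets $\Gamma$ or the vertical axis. This path,
followed if necessary by the rest of $\Gamma$, is a staircase of width at most $U'-U/b$ and height
at most $W'$. Thus every iteration but the last reduces the width by $U/b$ or the height by $W/b$,
and there are at most $2b+1$ iterations.
\end{proof}

\begin{theorem}\label{thm:point}
For $d\ge3$, the point problem has a randomized strategy of competitive ratio $O(n^{1-1/(d-1)})$
and a deterministic strategy of competitive ratio $O(n^{1-1/d})$.
\end{theorem}
\begin{proof}
Let $L\ge n$ be the length of a shortest free path to the origin. As long as two of its coordinates
are nonzero, the searcher can move one of them towards zero. So at cost $O(n)$ it reaches a point
$p$ on a coordinate axis, and by symmetry we may assume that $p=(-a,0,\ldots,0)$ with $0\le a\le n$.
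If $a<1$, the segment from $p$ to the origin is free, since a box blocking it would contain the
origin in its interior. So assume that $a\ge1$.

The searcher now applies Theorem~\ref{thm:upper} to go from $p$ to the hyperplane $x=0$. The optimal
cost of this task is at most $L+O(n)=O(L)$. It therefore walks $O(\lambda a^{1-1/k})$ and arrives
within distance $O(\lambda)$ of the origin, where $\lambda\ge a$ and $\E[\lambda]=O(L)$. Within that
hyperplane it again moves its coordinates towards zero, until it is at a point $q$ on an axis. We
may assume that $q=(0,-Y,0,\ldots,0)$ with $0\le Y=O(\lambda)$.

Consider the plane of the first two axes. The boxes whose interiors meet it form a planar scene.
From $q$, the searcher moves up or left in the rectangle $[-a,0]\times[-Y,0]$ until it reaches the
top side or the left side. In the first case it has found a staircase for the origin. In the second
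case it retraces its walk to $p$, and moves right or down until it meets the path just found or the
right side. This also gives a staircase, after following the earlier path to $q$ if necessary.

The staircase has width at most $a$ and height at most $Y$, so Lemma~\ref{lem:room} leads to the
origin at cost $O(\lambda\sqrt n)$. Since $1/2\le1-1/k$, the total expected cost is
$O(Ln^{1-1/k})$. For the deterministic strategy use Theorem~\ref{thm:det} instead, whose final guess
is $O(L)$ and whose lateral positions have norm $O(L)$.
\end{proof}

Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:point} together prove
Theorem~\ref{thm:main}. Linear search now lets us obtain both optimal guarantees at once.

\begin{corollary}
For $d\ge3$, each of the wall problem and the point problem has a strategy whose expected cost is
$O(n^{1-1/(d-1)}L)$ and whose cost on every execution is $O(n^{1-1/d}L)$.
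\end{corollary}
\begin{proof}
Regard the walks of the randomized strategy and of the deterministic strategy as the two branches of
a line, joined at the start. The searcher can move in both directions along either branch, since it
remembers the part that it has walked. It explores the branches by doubling. As doubling is
$9$-competitive~\cite{BN}, it reaches the target at cost at most $9$ times the length of the shorter
walk.
\end{proof}

\end{document}
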